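\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A short proof of non-uniqueness of admissible solutions\\
for the 2D Euler equation with power-law vortex data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Mengual: for every
$2<p<\infty$, some steady planar vortex with vorticity in $L^1\cap L^p$ is the
initial datum of infinitely many bounded admissible solutions $v\in C_tL^2$ to
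the Euler equation. The subsolution is obtained by rescaling an arbitrary bump
function, and its admissibility comes from one integration by parts. The convex
integration step is proved in full, using only calculus. The solutions are
moreover continuous, and can be chosen either to conserve or to dissipate the
energy.
\end{abstract}

\section{Introduction and main results}

This note concerns the incompressible Euler equation on $[0,T]\times\R^2$,
\begin{equation}\label{eq:Euler}
\partial_tv+\Div(v\otimes v)+\nabla P=0,\qquad \Div v=0,\qquad v|_{t=0}=v^\circ,
\end{equation}
for a velocity $v$ and a pressure $P$. The time $T>0$ is arbitrary and fixed. We
write $E(t):=\frac12\|v(t)\|_{L^2}^2$, and call a weak solution
\textit{admissible} when $E(t)\leq E(0)$ for a.e.~$t$.

Two classical results give uniqueness in this class. By the weak-strong
uniqueness principle, no other admissible solution shares its datum with a $C^1$
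solution of finite energy and bounded gradient (see \cite{Wiedemann18}). By
Yudovich's argument \cite{Yudovich63}, the same is true among bounded admissible
solutions when $v^\circ\in L^2$ has vorticity in $L^1\cap L^\infty$. Mengual
\cite[Theorems 1.2 \& 1.4]{Mengual24} showed that both results can fail because
of a singularity at one point.

\begin{thm}[Mengual's non-uniqueness Theorem]\label{thm:main}
Let $2<p<\infty$ and $0<\gamma<1$. There is a compactly supported steady solution
$v_s\in C^\gamma$, smooth in $\R^2\setminus\{0\}$ and with vorticity
$\omega_s\in L^1\cap L^p$, such that \eqref{eq:Euler} with $v^\circ=v_s$ has
infinitely many bounded admissible solutions $v\in C_tL^2$.
\end{thm}

Our aim is to give a simpler proof. We keep the data of \cite{Mengual24},
\begin{equation}\label{eq:vs}
v_s(x):=\chi(|x|)|x|^{-\alpha}x^\perp,
\end{equation}
where $\chi$ is smooth, compactly supported and equal to $1$ on some interval
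$[0,r_0]$. We prove the following more precise statement.

\begin{thm}\label{thm:ring}
Let $0<\alpha<2$. There is $\kappa>0$ such that, for every $0\leq D<\kappa$ and
every sufficiently small $c>0$, there is a weak solution
$(v,P)\in C_t(L^2\times L^1)$ to \eqref{eq:Euler} with $v^\circ=v_s$ and the
following properties, where $\rho(t):=(ct)^{1/\alpha}$.
\begin{enumerate}[(a)]
\item\label{a} $v$ is continuous on $\{x\neq0\}$, and $|v|\leq C|x|^{1-\alpha}$
for some constant $C$.
\item\label{b} For every $t>0$, the field $v(t)-v_s$ is not identically zero, and
it vanishes outside the annulus $\{\rho(t)/2<|x|<\rho(t)\}$.
\item\label{c} $E(t)=E(0)-D\rho(t)^{4-2\alpha}$ for every $t\in[0,T]$.
\end{enumerate}
\end{thm}

Some comments are in order.
\begin{enumerate}[(i)]
\item Theorem \ref{thm:main} is the case of small $\alpha$ (see Section
\ref{sec:end}). For $\alpha<1$, property \ref{a} shows that $v$ is not only
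bounded but continuous on $[0,T]\times\R^2$.
\item For $D=0$ the energy is conserved. For $D>0$ it decreases strictly, and
$E'(0)=0$ exactly when $\alpha<4/3$, that is, when $\omega_s\in L^{3/2}$. This is
the threshold found in \cite{Mengual24}.
\item The proof in \cite{Mengual24} reduces the relaxed equation to a system for
a self-similar profile, derives a moment condition and an energy condition, and
constructs a profile satisfying both. We perturb $v_s$ by the divergence of a
stress instead. The relaxed equation then holds identically, and every small
non-negative bump function lowers the energy. A reader who accepts the
h-principle in the form quoted in \cite{Mengual24} needs only Section
\ref{sec:sub} for Theorem \ref{thm:main}.
\item We do not quote that h-principle. It prescribes $|v|$ pointwise, which is
more than is needed here. A version which prescribes only the total energy has a
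short direct proof, given in Section \ref{sec:h}.
\end{enumerate}

\section{Brief background}

None of the results mentioned in this section is used in the proofs, but several
of their ideas are.

\subsection{Non-uniqueness from steady data}

Rotational subsolutions were used by Bardos, Sz\'ekelyhidi, and Wiedemann
\cite{BSW14} for a circular vortex sheet. The choice of the data \eqref{eq:vs},
the self-similar scaling of the subsolution, and the observation that a small
growth rate $c$ makes the stress cheap in energy are taken from
\cite{Mengual24}.

Two recent works treat much larger classes of data on the torus. Cheskidov, Zeng,
and Zhang \cite{CZZ26} use an intermittent, two-step backward convex integration
scheme. Armegioiu \cite{Armegioiu26} characterizes by an Osgood condition the
steady flows which are unique among admissible solutions. When the condition
fails, he redistributes momentum by a positive stress and then applies convex
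integration. Section \ref{sec:sub} rests on the same mechanism, which the
homogeneity of \eqref{eq:vs} reduces to the single inequality \eqref{eq:gain}.

The harder problem of non-uniqueness with vorticity in $L^p$ for positive times
is the subject of the preprints of Choi \cite{Choi26}, Coiculescu
\cite{Coiculescu26}, and Hou, Qin, Song, and Zhang \cite{HQSZ26}. As in
\cite{Mengual24}, no bound on the vorticity is claimed here for $t>0$.

\subsection{Convex integration}

The passage from subsolutions to solutions, and the localization of plane waves
by potentials, are due to De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}. Their
construction of continuous solutions \cite{DS13} follows Nash \cite{Nash54}. It
was adapted to the plane with Choffrut \cite{CDS12}, using that a sum of shear
waves of equal wavelength is a steady flow. Isett and Oh \cite{IsettOh16}
localized the 3D construction in space. Demmel and Wiedemann \cite{DW26} recently
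gave a short scheme which controls only the total energy, through perturbations
of the flux whose trace has zero mean. Their scheme converges in $L^2_{t,x}$,
whereas Theorem \ref{thm:main} requires boundedness and strong continuity in
time.

Section \ref{sec:h} combines the equal wavelengths of \cite{CDS12} with this zero
mean condition. The simplification is that the quadratic interactions are
treated as plane waves too, and are localized by Airy stress functions. As a
result, we need no inverse divergence, Schauder estimate, mollification, energy
correction or Baire category argument.

\subsection{Organization of the paper}

Section \ref{sec:h} contains the h-principle. In Section \ref{sec:sub} we write
down the subsolution and prove Theorems \ref{thm:main} \& \ref{thm:ring}. Section
\ref{sec:rate}, which is not needed for these theorems, recovers the explicit
dissipation rate of \cite[Theorem 1.5]{Mengual24}. We do not discuss the infinite
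energy case $\alpha=2$.

\section{H-principle for continuous subsolutions}\label{sec:h}

We write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and
$a\odot b=\frac12(a\otimes b+b\otimes a)$. Matrix fields are symmetric, ordered
as quadratic forms and measured in the operator norm. Open sets and complements
are relative to $[0,T]\times\R^2$.

\begin{definition}
A \textit{subsolution} is a triple $(\bar v,\bar P,R)$, bounded in
$L^2\times L^1\times L^1$ uniformly in $t\in[0,T]$, such that $R\geq0$ and
\begin{equation}\label{eq:sub}
\partial_t\bar v+\Div(\bar v\otimes\bar v+R)+\nabla\bar P=0,\qquad\Div\bar v=0
\end{equation}
in the sense of distributions on $(0,T)\times\R^2$. Its \textit{energy} is
$\bar E(t):=\frac12\int(|\bar v|^2+\tr R)\dif x$. If $R=0$, then
$(\bar v,\bar P)$ is a \textit{weak solution}.
\end{definition}

\begin{thm}[H-principle]\label{thm:h}
Let $(\bar v,\bar P,R)$ be a subsolution and $\Omega$ a bounded open set. Suppose
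that $\bar v$ and $R$ are continuous in $\Omega$, that $R>0$ in $\Omega$, and
that $R=0$ outside $\Omega$. Then there is a weak solution $(v,P)$ with
$E(t)=\bar E(t)$ for every $t$, and
\begin{equation}\label{eq:close}
|v-\bar v|^2+|P-\bar P|\leq C_0\tr R\qquad\text{everywhere},
\end{equation}
where $C_0$ is an absolute constant. Moreover, $v-\bar v$ and $P-\bar P$ are
continuous at every point where $R$ is.
\end{thm}

\subsection{Plane waves}

By a \textit{perturbation} we mean a smooth, compactly supported solution
$(w,U,q)$ of the linear system
\begin{equation}\label{eq:lin}
\partial_tw+\Div U+\nabla q=0,\qquad\Div w=0,\qquad
\int_{\R^2}U\dif x=0\quad\text{for all }t.
\end{equation}

\begin{lemma}\label{lem:wave}
Let $\theta=k\cdot x+\tau t$ with $k\neq0$. Suppose that the constant vector
$\xi$, symmetric matrix $B$ and number $\mu$ satisfy
\begin{equation}\label{eq:cone}
\tau\xi+Bk+\mu k=0,\qquad\xi\cdot k=0.
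\end{equation}
Then, for every $a\in C_c^\infty$, there are perturbations supported in $\spt a$
such that
$$(w,U,q)=(\xi,B,\mu)\,a\cos\lambda\theta+O(1/\lambda)
\qquad\text{uniformly as }\lambda\to\infty.$$
\end{lemma}

\begin{proof}
After rescaling $\theta$ and $\lambda$ we may assume $|k|=1$. Then
\eqref{eq:cone} says that, for some $s,\nu\in\R$,
$$\xi=sk^\perp,\qquad
B=-2s\tau\,k\odot k^\perp+\nu\,k^\perp\otimes k^\perp-\mu\,k\otimes k.$$
With $\phi:=-\lambda^{-3}a\sin\lambda\theta$ and
$\psi:=-\lambda^{-2}a\cos\lambda\theta$, set
$$w:=s\nabla^\perp\Delta\phi,\qquad
U:=-2s(\nabla\odot\nabla^\perp)\partial_t\phi
+(\nu\nabla^\perp\otimes\nabla^\perp-\mu\nabla\otimes\nabla)\psi,\qquad
q:=\mu\Delta\psi.$$
Since $\nabla\cdot\nabla^\perp=0$, we have $\Div w=0$ and
$\Div U=-\partial_tw-\nabla q$. The entries of $U$ are space derivatives, so
$\int U\dif x=0$. The terms in which no derivative falls on $a$ add up to
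$(\xi,B,\mu)\,a\cos\lambda\theta$, and the others are $O(1/\lambda)$.
\end{proof}

\subsection{Absorbing a stress}

\begin{prop}\label{prop:step}
Let $G$ be open, $v\in C(G;\R^2)$, $\varepsilon>0$, and let $M\in C_c(G)$ be a
matrix field with $M\geq0$. There is a perturbation supported in $G$ such that
$$|U+M-2v\odot w-w\otimes w|\leq\varepsilon,\qquad
|w|^2+|q|\leq64\tr M+\varepsilon.$$
\end{prop}

\begin{proof}
First we freeze the coefficients. Take smooth functions $\varphi_m\geq0$ on
$\R^3$ with $\sum\varphi_m^2=1$ and supports of diameter less than $\delta$, at
most $8$ of them non-zero at any point (products of one-dimensional partitions
will do). Keep the finitely many $m$ for which $\spt\varphi_m\cap\spt M$ contains
a point $z_m$. For small $\delta$, their supports in $[0,T]\times\R^2$ lie in a
fixed compact subset of $G$. Diagonalize
$$M(z_m)=\frac12\sum_{i=1,2}s_{m,i}^2\,k_{m,i}^\perp\otimes k_{m,i}^\perp,
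\qquad s_{m,i}\geq0,\quad|k_{m,i}|=1.$$
For $j=(m,i)$ put $a_j:=s_{m,i}\varphi_m$ and $u_j:=v(z_m)$. Rotate each $k_j$ by
an angle less than $\delta$, so that no two of them are parallel. By uniform
continuity, as $\delta\to0$,
\begin{equation}\label{eq:freeze}
M_\delta:=\frac12\sum_ja_j^2\,k_j^\perp\otimes k_j^\perp\to M
\quad\text{and}\quad\sum_ja_j|v-u_j|\to0\quad\text{uniformly}.
\end{equation}

Next, let $\theta_j:=k_j\cdot(x-tu_j)$ and
$$W:=\sum_ja_jk_j^\perp\cos\lambda\theta_j,\qquad
L:=\sum_j2a_j\,u_j\odot k_j^\perp\cos\lambda\theta_j.$$
The triple $(k_j^\perp,\,2u_j\odot k_j^\perp,\,0)$ satisfies \eqref{eq:cone} for
the phase $\theta_j$. Furthermore,
$$W\otimes W-M_\delta=\frac12\sum_{j,l,\pm}
a_ja_l\,k_j^\perp\odot k_l^\perp\cos\lambda(\theta_j\pm\theta_l),$$
where the terms with $j=l$ and the minus sign are omitted. In every remaining
term $k_j\pm k_l\neq0$. This vector is an eigenvector of
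$k_j^\perp\odot k_l^\perp$, because $(k_j+k_l)\cdot(k_j-k_l)=0$ and
$$4\,k_j^\perp\odot k_l^\perp=(k_j+k_l)^\perp\otimes(k_j+k_l)^\perp
-(k_j-k_l)^\perp\otimes(k_j-k_l)^\perp.$$
If $-\mu$ is the eigenvalue, then $|\mu|\leq1$ and
$(0,\,k_j^\perp\odot k_l^\perp,\,\mu)$ satisfies \eqref{eq:cone} for the phase
$\theta_j\pm\theta_l$.

We apply Lemma \ref{lem:wave} to each of these finitely many terms and add the
results. This gives a perturbation supported in $G$ with
$$w=W+O(1/\lambda),\quad U=L+W\otimes W-M_\delta+O(1/\lambda),\quad
|q|\leq\Big(\sum a_j\Big)^2+O(1/\lambda).$$
At most $16$ of the $a_j$ are non-zero at any point, so
$|W|^2\leq(\sum a_j)^2\leq16\sum a_j^2=32\tr M_\delta$. Hence
$|w|^2+|q|\leq64\tr M_\delta+O(1/\lambda)$, and
$$|U+M-2v\odot w-w\otimes w|\leq|M-M_\delta|+2\sum a_j|v-u_j|+O(1/\lambda).$$
By \eqref{eq:freeze}, it suffices to take $\delta$ small and then $\lambda$
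large.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{thm:h}]
We split $R$ into compactly supported pieces and absorb them one at a time,
adding each error to the next piece. Let
$d:=\min\{1,\operatorname{dist}(\cdot,\Omega^c)\}$ and define
$$\eta_n:=\min\{1,4^{-n}/d\},\qquad\zeta_n:=\sqrt{\eta_n-\eta_{n+1}}
\qquad(n\geq0)$$
in $\Omega$, extended by zero. Then $\zeta_n$ is positive exactly on
$\Omega_n:=\{d>4^{-n-1}\}$, and $\Omega_n\Subset\Omega_{n+1}$. On $\Omega_n$ we
have $\zeta_n\leq2^{-n}/\sqrt d<2$. Therefore $\sum\zeta_n\leq4$, and this series
converges locally uniformly in $\Omega$.

We construct subsolutions $(v_n,P_n,R_n)$ with energy $\bar E$ such that
\begin{equation}\label{eq:ind}
R_n=\eta_{n+1}R+M_n,\qquad0\leq M_n\leq2\zeta_n^2R,
\end{equation}
with $v_n$ and $M_n$ continuous in $\Omega$. For $n=0$ we take $(\bar v,\bar P,R)$
and $M_0=\zeta_0^2R$. Given the $n$th subsolution, choose an open set $G$ with
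$\Omega_n\Subset G\Subset\Omega_{n+1}$, and $\varepsilon>0$ with
$\varepsilon I\leq\zeta_{n+1}^2R$ on $G$. Let $(w_n,U_n,q_n)$ be given by
Proposition \ref{prop:step} for $v_n$ and $M_n$, and set
\begin{gather*}
v_{n+1}:=v_n+w_n,\qquad P_{n+1}:=P_n+q_n,\qquad R_{n+1}:=\eta_{n+2}R+M_{n+1},\\
M_{n+1}:=\zeta_{n+1}^2R+\big(U_n+M_n-2v_n\odot w_n-w_n\otimes w_n\big).
\end{gather*}
The bracket has norm at most $\varepsilon$ and vanishes outside $G$, so
\eqref{eq:ind} holds for $n+1$. By construction,
$$v_{n+1}\otimes v_{n+1}+R_{n+1}=v_n\otimes v_n+R_n+U_n.$$
Thus, by \eqref{eq:lin}, the new triple is a subsolution with the same energy.

Finally, Proposition \ref{prop:step} and \eqref{eq:ind} give
$$|w_n|^2+|q_n|\leq(128\zeta_n^2+\zeta_{n+1}^2)\tr R.$$
Hence $\sum w_n$ and $\sum q_n$ converge locally uniformly in $\Omega$, and
$(\sum|w_n|)^2+\sum|q_n|\leq C_0\tr R$ everywhere. This defines
$(v,P):=\lim(v_n,P_n)$ and proves \eqref{eq:close}. The continuity statement
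follows from the uniform convergence at points of $\Omega$, and from
\eqref{eq:close} at the other points. Since $0\leq R_n\leq2\eta_nR\to0$, dominated
convergence shows that $(v,P)$ is a weak solution and that $E(t)=\bar E(t)$ for
every $t$.
\end{proof}

\section{Admissible subsolutions}\label{sec:sub}

We will use that circular flows are steady. If $u=f(|x|)x^\perp\in L^2$ has
compact support and is continuous and piecewise smooth for $x\neq0$, then
\begin{equation}\label{eq:circ}
\Div u=0,\qquad\Div(u\otimes u)=-f^2x=-\nabla\Pi_u,\qquad
\Pi_u(x):=-\int_{|x|}^\infty f(r)^2r\dif r,
\end{equation}
and $\|\Pi_u\|_{L^1}=\frac12\|u\|_{L^2}^2$. The equations $\Div u=0$ and
$\Div(u\otimes u)+\nabla\Pi_u=0$ hold also across the origin. Indeed, $u$ is
tangent to the circle $|x|=\epsilon$, so the only boundary term for a test field
$\Phi$ is $\Pi_u|_{|x|=\epsilon}\int_{|x|<\epsilon}\Div\Phi$. It tends to zero
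with $\epsilon$ because $|\Pi_u|$ is integrable and radially non-increasing. In
particular, $v_s$ is a steady solution.

\subsection{The profile}

Let $V(y):=|y|^{-\alpha}y^\perp$, $r:=|y|$ and $A:=\{1/2<r<1\}$. Take any
non-zero $g\in C_c^\infty((1/2,1))$ with $g\geq0$, and put
$$\Sigma(y):=2g(r)\,y\odot y^\perp,\qquad
Z:=\Div\Sigma=(rg'+4g)\,y^\perp.$$
Integrating by parts,
\begin{equation}\label{eq:gain}
\int_AV\cdot Z\dif y=2\pi\int_{1/2}^1r^{-\alpha}(r^4g)'\dif r
=2\pi\alpha\int_{1/2}^1r^{3-\alpha}g\dif r>0.
\end{equation}
After multiplying $g$ by a small positive constant, we therefore have
$$\kappa:=\frac12\int_A\big(|V|^2-|V-Z|^2\big)\dif y
=\int_A\Big(V\cdot Z-\frac12|Z|^2\Big)\dif y>0.$$

\subsection{The subsolution and its energy}

Let $\beta\in C(\R^2)$ be positive in $A$ and zero elsewhere. With
$\rho=(ct)^{1/\alpha}$ and $y=x/\rho$, define
\begin{equation}\label{eq:ansatz}
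\begin{aligned}
\bar v&:=v_s-\Div_x\big(\rho^{2-\alpha}\Sigma(y)\big)=v_s-\rho^{1-\alpha}Z(y),\\
R&:=\partial_t\big(\rho^{2-\alpha}\Sigma(y)\big)+\rho^{2-2\alpha}\beta(y)I,\\
\bar P&:=\Pi_{\bar v}-\rho^{2-2\alpha}\beta(y)
\end{aligned}
\end{equation}
for $t>0$, and $(\bar v,\bar P,R):=(v_s,\Pi_{v_s},0)$ for $t=0$. Then
$\bar v=v_s$ and $R=0$ outside the open set
$$\Omega:=\{(t,x):\rho(t)/2<|x|<\rho(t)\}.$$

\begin{prop}\label{prop:sub}
For small $c>0$, the triple \eqref{eq:ansatz} is a subsolution, $R>0$ in
$\Omega$, and
\begin{equation}\label{eq:energy}
\bar E(t)=\frac12\|v_s\|_{L^2}^2-\Big(\kappa-\int\beta\dif y\Big)\rho^{4-2\alpha}.
\end{equation}
\end{prop}

\begin{proof}
The terms containing $\Sigma$ cancel in $\partial_t\bar v+\Div R$, and
$\bar v(t)$ is a circular flow. Thus \eqref{eq:sub} follows from \eqref{eq:circ}.
Since $\dot\rho=\frac c\alpha\rho^{1-\alpha}$,
$$R=\rho^{2-2\alpha}(c\Sigma_1+\beta I)(y),\qquad
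\Sigma_1:=\tfrac1\alpha\big((2-\alpha)\Sigma-y\cdot\nabla\Sigma\big).$$
The field $\Sigma_1$ is traceless and compactly supported in $A$. Hence
$\frac12\tr R=\rho^{2-2\alpha}\beta(y)$, and $R>0$ in $\Omega$ for small $c$. For
small $c$ we also have $\rho(T)\leq r_0$, so that
$v_s=\rho^{1-\alpha}V(y)$ and $\bar v=\rho^{1-\alpha}(V-Z)(y)$ in $\Omega$. The
change of variables $x=\rho y$ gives \eqref{eq:energy}, and with it the required
bounds in $L^2\times L^1\times L^1$.
\end{proof}

\subsection{The solutions}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Fix $y_0\in A$ with $Z(y_0)\neq0$, and choose $\beta$ as above with
$$\int\beta\dif y=\kappa-D,\qquad2C_0\beta(y_0)<|Z(y_0)|^2.$$
Let $(v,P)$ be the weak solution given by Proposition \ref{prop:sub} and Theorem
\ref{thm:h}. By \eqref{eq:close}, $v=v_s$ outside $\Omega$, and in particular at
$t=0$. Thus \ref{c} is \eqref{eq:energy}. At $x=\rho y_0$, \eqref{eq:close} gives
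$|v-\bar v|<|\bar v-v_s|$, which proves \ref{b}.

The fields $\bar v,\bar P,R$ are continuous on $\{x\neq0\}$, hence so are $v$ and
$P$. Since $\rho$ and $|x|$ are comparable in $\Omega$, we have
$|\bar v|^2+\tr R\leq C|x|^{2-2\alpha}$, and \ref{a} follows from
\eqref{eq:close}. Moreover, $v$ and $P$ vanish outside a fixed disc
$\{|x|\leq r_1\}$, in which
$$|v|^2+|P|\leq C|x|^{2-2\alpha}+C\int_{|x|}^{r_1}r^{1-2\alpha}\dif r.$$
The right-hand side is integrable and independent of $t$. By dominated
convergence, $(v,P)\in C_t(L^2\times L^1)$. In particular, the datum $v_s$ is
attained strongly in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $0<\alpha<\min\{2/p,1-\gamma\}$. Then $v_s\in C^{1-\alpha}\subset C^\gamma$.
Its vorticity has compact support, is smooth for $x\neq0$ and equals
$(2-\alpha)|x|^{-\alpha}$ near the origin, so $\omega_s\in L^1\cap L^p$. The
solutions of Theorem \ref{thm:ring} are bounded by \ref{a} and admissible by
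\ref{c}. For the growth rates $c,2^{-\alpha}c,4^{-\alpha}c,\dots$ the annuli in
\ref{b} are pairwise disjoint. By \ref{a} and \ref{b}, the corresponding
solutions are pairwise distinct in $L^2$ at every positive time.
\end{proof}

\section{An explicit dissipation rate}\label{sec:rate}

The particular subsolution of \cite[Theorem 1.5]{Mengual24} is also of the form
\eqref{eq:ansatz}, with the unit disc in place of $A$. Let $b:=\alpha/(4-\alpha)$,
$c:=4b^2$, $T\leq r_0^\alpha/c$, and
$$g(r):=\frac{r^{-\alpha}-1+\alpha\log r}{4-\alpha}\quad(0<r\leq1),\qquad
g(r):=0\quad(r>1).$$
Then $\Sigma\in W^{1,1}(\R^2)$, and in the unit disc
$$V-Z=(1-4b\log r)\,y^\perp,\qquad\Sigma_1=-2b\log r\;y\odot y^\perp.$$
The first of these is Mengual's profile. The least $\beta$ for which $R\geq0$ is
$\beta=cbr^2|\log r|$, and for this choice $\bar E$ is the relaxed energy used in
\cite{Mengual24}. The proofs of \eqref{eq:sub} and \eqref{eq:energy} are
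unchanged, and
$$\kappa=\pi\Big(\frac1{4-2\alpha}-\frac14-\frac b2-\frac{b^2}2\Big)
=\frac{\pi b^3}{2(1-b)},\qquad\int\beta\dif y=\frac{\pi b^3}2.$$
Since $\rho^{4-2\alpha}=(ct)^{(1-b)/b}$, differentiating \eqref{eq:energy} yields
his formula
$$\bar E'(t)=-\frac{\pi b^3}2\,c^{\frac{4-2\alpha}\alpha}\,t^{\frac{4-3\alpha}\alpha}
=-\frac\pi{16}\,c^{\frac{8-\alpha}{2\alpha}}\,t^{\frac{4-3\alpha}\alpha}.$$

\end{document}
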